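\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.55cm]{geometry}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\Rd}{\mathfrak R_d(\psi_1,\psi_2)}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\one}{\mathbf{1}}
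\newcommand{\pint}[1]{\langle #1\rangle}
\renewcommand{\Re}{\operatorname{Re}}

\title{Schauder bases of dilations with two generators:\\ a Muckenhoupt criterion in $L^2$ and ReLU bases of $L^q$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Antezana, Carando, Fern\'andez Vidal and Scotti described the Riesz bases of $L^2([0,1]^d)$ of the form $\{1\}\cup\{\psi_1(\alpha\cdot x),\psi_2(\alpha\cdot x)\}_{\alpha\succ0}$ by means of a $2\times2$ matrix $D$ of Dirichlet series. We describe all Schauder bases of this form, conditional or not, in any order that increases along rays. The criterion is a matrix Muckenhoupt condition for $D^*D$ on vertical lines, and it comes with an exact formula for the supremum of the norms of the partial sums. It also characterizes the Schauder bases $\{\varphi(nx)\}$ of $L^2(0,1)$. We then extend the Riesz basis criterion to $L^q$, $1<q<\infty$: the system is equivalent to the trigonometric one exactly when $D$ is invertible over the Dirichlet convolution multipliers of $\ell^q$. For continuous piecewise linear generators, all these properties coincide and do not depend on $q$ or $d$.
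\end{abstract}

\section{Introduction}\label{sec intro}

Let $\varphi(x)=\sum_na_n\sqrt2\sin(\pi nx)$ belong to $L^2(0,1)$. By a theorem of Hedenmalm, Lindqvist and Seip \cite{HLS}, the dilates $\varphi(nx)$ form a Riesz basis precisely when $\sum_na_nn^{-s}$ is bounded above and below on $\Re s>0$. Interest in such systems was renewed by Daubechies, DeVore, Foucart, Hanin and Petrova \cite{DDFHP}, who found a Riesz basis made of dilates of two triangle waves $\mathcal C$ and $\mathcal S$, which ReLU networks reproduce exactly. Its multivariate version, due to Schneider and Vyb\'\i ral \cite{SV}, is the case $\psi_1=\sqrt3\,\mathcal C$, $\psi_2=\sqrt3\,\mathcal S$ of
\[
\Rd=\{1\}\cup\{\psi_1(\alpha\cdot x),\ \psi_2(\alpha\cdot x):\ \alpha\in\Z^d,\ \alpha\succ0\}.
\]
Here $\psi_1,\psi_2$ are $1$-periodic with mean zero and $\succ$ is the lexicographic order. Antezana, Carando, Fern\'andez Vidal and Scotti \cite{ACFS} attached to any such pair a $2\times2$ matrix $D$ of Dirichlet series, its symbol. They proved that $\Rd$ is a Riesz basis of $L^2([0,1]^d)$ if and only if the entries of $D$ and $1/\det D$ are bounded on $\Re s>0$, and they found the optimal Riesz bounds, which for the triangle waves are $2/3$ and $3/2$.

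That theorem concerns unconditional bases and the exponent $2$. Much less has been known once either restriction is dropped. In $L^q$, Kulbatov, Lang, Schneider and Vyb\'\i ral \cite{KLSV} showed that the triangle waves give a Schauder basis. Billner and Schneider \cite{BS} treated diagonal symbols with summable coefficients and obtained sufficient conditions, some necessary ones, and a characterization of Riesz bases for $q=2$. As for conditional bases, Nikolski's recent survey \cite[\S1.7(E)]{Nik} describes what is known as fragmentary even for $\{\varphi(nx)\}$ in $L^2(0,1)$. If only the powers of one prime occur as frequencies, the question reduces to the classical theory of weights on the circle \cite{Bab,HS,HMW}. With several primes, Mityagin \cite{Mit} left it undecided for the polynomials $1-\sum_{k\le m}c_kp_k^{-s}$, where $c_k>0$, $\sum c_k=1$ and $m\ge4$.

We address both restrictions. Our main result, Theorem~\ref{thm schauder}, applies to all square integrable generators and to every order that increases along rays. It says that $\Rd$ is a Schauder basis of $L^2([0,1]^d)$ if and only if the constant term of $D$ is invertible, $D$ continues holomorphically to $\Re s>0$, and
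\[
\sup_{\sigma>0}\ \big[\,D(\sigma+i\,\cdot)^*D(\sigma+i\,\cdot)\,\big]_{A_2}<\infty .
\]
It also identifies the optimal bound for the partial sums. The scalar case, Corollary~\ref{cor sine}, is the counterpart of the Hedenmalm--Lindqvist--Seip theorem for Schauder bases. Theorem~\ref{thm Lq} characterizes the systems that are equivalent to the trigonometric system in $L^q$, and its case $q=2$ is the criterion of \cite{ACFS}. It also shows that a Schauder basis of any $L^q$ is a Schauder basis of $L^2$. Together these results settle the basis problem in every $L^q$, $1<q<\infty$, for continuous piecewise linear generators (Theorem~\ref{thm relu}), and they show that Mityagin's polynomials do not generate bases, as he expected.

Here is how the main proof goes. Along one ray, the partial sum operators are $DS_yD^{-1}$, where $S_y$ truncates a Dirichlet series at $y$. Multiplication by $D$ may be unbounded, so the reproducing kernel argument of \cite{ACFS} is not available, and at first $D$ is not even defined to the left of $\Re s=1/2$. The key observation is that a damped integral of the operators $DS_yD^{-1}-S_y$ over $y$ is multiplication by a translate of $-D'D^{-1}$. This continues $D$ and $D^{-1}$ to $\Re s>0$. On each vertical line, transference in the manner of Coifman and Weiss \cite{CW} then replaces $S_y$ by the Riesz projection, and the theorem of Treil and Volberg \cite{TV} applies. Transference was used for unweighted partial sums of Dirichlet series in \cite{AOS}. There are analogous $A_2$ criteria for bases of translates \cite{NS}, and multipliers of $\ell^q$ play a similar role for systems equivalent to the Haar basis \cite{AT}.

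Section~\ref{sec results} contains the statements and examples, and Section~\ref{sec proofs} the remaining proofs.

\subsection{Notation and conventions}\label{subsec notation}

Scalars are complex, $\T=\R/\Z$, and $L^q_0$ is the subspace of functions with mean zero. The dilations $V_mf=f(m\,\cdot)$, $m\in\Z\setminus\{0\}$, are isometries of $L^q(\T^d)$. For $\alpha\ne0$, the map $g\mapsto g(\alpha\cdot x)$ embeds $L^q(\T)$ isometrically in $L^q(\T^d)$.

\paragraph{Dirichlet series.}
Series with scalar, vector or matrix coefficients are multiplied formally, by Dirichlet convolution $*$. We put $\C_\sigma=\{\Re s>\sigma\}$ and $D_\sigma(s)=D(s+\sigma)$. The space $\cH_2(\C^r)$ consists of the series $f=\sum f_nn^{-s}$ with $f_n\in\C^r$ and $\|f\|^2=\sum|f_n|^2<\infty$, and $\cH_2=\cH_2(\C)$. Let $\cM_q$ be the commutative algebra of scalar series $\tau=\sum\tau_nn^{-s}$ for which $c\mapsto\tau*c$ is bounded on $\ell^q(\N)$, with the operator norm. It contains all series with summable coefficients. We use three known results.
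\begin{itemize}
\item $\cM_2$ is isometrically the algebra $\cH_\infty$ of Dirichlet series that converge to a bounded function on $\C_0$ \cite[Theorem~3.1]{HLS}.
\item If a somewhere convergent Dirichlet series has a bounded holomorphic extension to $\C_\sigma$, then it converges uniformly on $\C_{\sigma'}$ for each $\sigma'>\sigma$ (Bohr; see \cite[Lemma~2.1]{HLS}).
\item If $\tau$ has summable coefficients and $\inf_{\C_0}|\tau|>0$, then $1/\tau$ has summable coefficients (Hewitt and Williamson \cite{HW}).
\end{itemize}

\paragraph{The symbol.}
Each $\alpha\succ0$ is $n\beta$ for exactly one $n\in\N$ and one $\beta\succ0$ with coprime coordinates. The letter $\beta$ always denotes such a primitive vector. For $f\in L^1(\T^d)$ let
\[
\cF_\beta f=\sum_{n\ge1}\begin{pmatrix}\pint{f,\sqrt2\cos(2\pi n\beta\cdot x)}\\ \pint{f,\sqrt2\sin(2\pi n\beta\cdot x)}\end{pmatrix}n^{-s},
\]
written $\cF f$ when $d=1$. A function is determined by its mean and these series, and they identify $L^2(\T^d)$ unitarily with $\C\oplus\bigoplus_\beta\cH_2(\C^2)$. The \emph{symbol} of $\psi_1,\psi_2\in L^1_0(\T)$ is the matrix series
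\[
D(s)=\sum_{n\ge1}\Gamma_nn^{-s}
\]
with columns $\cF\psi_1$ and $\cF\psi_2$. (The symbol of \cite{ACFS} is its Bohr lift.) Thus $\cF_\beta$ sends $\psi_j(n\beta\cdot x)$ to $n^{-s}De_j$ and annihilates all other elements of $\Rd$.

\paragraph{Bases.}
An enumeration of $\Rd$ is \emph{radial} if it starts with $1$, lists $\psi_1(\alpha\cdot x)$ and $\psi_2(\alpha\cdot x)$ consecutively, and puts $n\beta$ before $(n+1)\beta$ for all $n$ and $\beta$. Ordering the indices by any norm gives a radial enumeration, and for $d=1$ one gets the natural order. If the system is a Schauder basis of $L^q(\T^d)$, we denote by $K_q$ the supremum of the norms of those partial sum projections that do not split a pair.

Let $T$ be the linear map on trigonometric polynomials that fixes $1$ and, for $\alpha\succ0$, sends $\sqrt2\cos(2\pi\alpha\cdot x)$ to $\psi_1(\alpha\cdot x)$ and $\sqrt2\sin(2\pi\alpha\cdot x)$ to $\psi_2(\alpha\cdot x)$. We call $\Rd$ \emph{equivalent to the trigonometric system in $L^q$} if $T$ extends to a bounded invertible operator on $L^q(\T^d)$. For $q=2$ this is the definition of a Riesz basis. Such a system is a Schauder basis of $L^q$ in every enumeration in which the trigonometric system is one.

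\paragraph{Matrix weights.}
Let $W$ be a locally integrable function on $\R$ whose values are positive semidefinite $r\times r$ matrices, and let $\pint{W}_I$ be its mean over an interval $I$. Put
\[
[W]_{A_2}=\sup_I\big\|\pint{W}_I^{1/2}\pint{W^{-1}}_I^{1/2}\big\|^2,
\]
with the value $\infty$ unless $W^{-1}$ exists almost everywhere and is locally integrable. The inequality $[W]_{A_2}\le Q$ means that
\begin{equation}\label{eq A2}
\pint{W^{\mp1}}_I\le Q\,\pint{W^{\pm1}}_I^{-1}\qquad\text{for all }I,
\end{equation}
the two choices of sign being equivalent. In that case, for $e\ne0$, each of the scalar weights $w=e^*W^{\pm1}e$ satisfies
\begin{equation}\label{eq scalar}
\pint{w}_I\pint{1/w}_I\le Q,\qquad\qquad \int_Jw\le Q\,\frac{|J|^2}{|I|^2}\int_Iw\quad(I\subset J).
\end{equation}
For the first inequality, average $|v^*e|^2/w\le v^*W^{\mp1}v$ over $I$ with $v=\pint{W^{\pm1}}_Ie$ and use \eqref{eq A2}. The second follows from the first and $|I|^2\le\int_Iw\int_J1/w$.

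The norm of $L^2(W)$ is $(\int g^*Wg)^{1/2}$. We write $\widehat g(t)=(2\pi)^{-1/2}\int g(u)e^{-iut}\,du$, and the Riesz projection $\Pi$ sends $\widehat g$ to the transform of $g\one_{(-\infty,0]}$. By the theorem of Treil and Volberg \cite{TV}, with the upper estimate in the form proved in \cite{NPTV}, there are positive constants depending only on $r$ such that
\begin{equation}\label{eq TV}
c_r[W]_{A_2}^{1/2}\le\|\Pi\|_{L^2(W)}\le C_r[W]_{A_2}^{3/2}.
\end{equation}

\section{Main results}\label{sec results}

\subsection{Piecewise linear generators}

Continuous periodic functions with finitely many linear pieces per period have Fourier coefficients $O(n^{-2})$. So all such generators satisfy
\begin{equation}\label{eq log}
\sum_{n\ge2}\|\Gamma_n\|\sqrt{\log n}<\infty .
\end{equation}
The following theorem will be deduced from the general results of Section~\ref{subsec general}.

\begin{theorem}\label{thm relu}
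If the symbol of $\psi_1,\psi_2$ satisfies \eqref{eq log}, the following are equivalent.
\begin{enumerate}[label=(\alph*)]
\item For some $q\in(1,\infty)$, some $d\ge1$ and some radial enumeration, $\Rd$ is a Schauder basis of $L^q(\T^d)$.
\item $\inf_{s\in\C_0}|\det D(s)|>0$.
\item For all $q\in(1,\infty)$ and all $d\ge1$, $\Rd$ is equivalent to the trigonometric system in $L^q$.
\end{enumerate}
\end{theorem}

The square root in \eqref{eq log} cannot be replaced by any smaller power (Example~\ref{ex conditional}). For the triangle waves, given by $\mathcal C(t)=1-4|t|$ for $|t|\le\frac12$ and $\mathcal S(t)=\mathcal C(t-\frac14)$, the optimal constants of \cite{ACFS} turn out to be the same for every exponent.

\begin{proposition}\label{prop triangle}
Let $\psi_1=\sqrt3\,\mathcal C$ and $\psi_2=\sqrt3\,\mathcal S$. For every $d\ge1$ and $1\le q<\infty$,
\[
\tfrac23\,\|f\|_q^2\le\|Tf\|_q^2\le\tfrac32\,\|f\|_q^2\qquad(f\in L^q_0(\T^d)),
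\]
and both constants are optimal.
\end{proposition}

\subsection{General pairs of generators}\label{subsec general}

\begin{definition}\label{def M}
Let $D=\sum\Gamma_nn^{-s}$ be an $r\times r$ matrix with entries in $\cH_2$. We say that $D$ satisfies \emph{condition} (M) if $\det\Gamma_1\ne0$, $D$ extends holomorphically from $\C_{1/2}$ to $\C_0$, and the weights $W_\sigma(t)=D(\sigma+it)^*D(\sigma+it)$ satisfy
\[
Q(D):=\sup_{\sigma>0}\,[W_\sigma]_{A_2}<\infty .
\]
\end{definition}

The first requirement excludes symbols such as $2^{-s}\Id$. Our main theorem is proved in Section~\ref{subsec proof schauder}.

\begin{theorem}\label{thm schauder}
Let $\psi_1,\psi_2\in L^2_0(\T)$ and $d\ge1$, and fix any radial enumeration. Then $\Rd$ is a Schauder basis of $L^2(\T^d)$ if and only if its symbol satisfies {\rm(M)}. In that case
\[
K_2=\sup_{\sigma>0}\|\Pi\|_{L^2(W_\sigma)} .
\]
In particular $K_2$ depends neither on $d$ nor on the enumeration, and $c_2Q(D)^{1/2}\le K_2\le C_2Q(D)^{3/2}$.
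\end{theorem}

The next theorem, proved in Section~\ref{subsec proof Lq}, treats the other exponents.

\begin{theorem}\label{thm Lq}
Let $1<q<\infty$, $\psi_1,\psi_2\in L^q_0(\T)$ and $d\ge1$.
\begin{enumerate}[label=(\alph*)]
\item $\Rd$ is equivalent to the trigonometric system in $L^q$ if and only if the four entries of $D$ belong to $\cM_q$ and $\det D$ is invertible in $\cM_q$.
\item If $\Rd$ is a Schauder basis of $L^q(\T^d)$ in some radial enumeration, then $\psi_1,\psi_2\in L^2(\T)$, the symbol satisfies {\rm(M)}, and $K_2\le K_q$.
\end{enumerate}
\end{theorem}

\begin{remark}\label{rem duality}
Since $\cM_2=\cH_\infty$, part (a) with $q=2$ is the criterion of \cite{ACFS}. Among the bases of Theorem~\ref{thm schauder}, it singles out those whose weights $W_\sigma$ are uniformly bounded above and below.

The condition in (a) is the same for $q$ and its conjugate exponent $q'$. Indeed, if $c$ and $c'$ are supported on the divisors of $R$, the substitution $n\mapsto R/n$ exchanges their roles in the form $\sum_{m\mid n}\tau_{n/m}c_mc'_n$. Hence $\cM_q=\cM_{q'}$.
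\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm relu}]
The coefficients of $D$ are summable, so the generators are continuous. If (b) holds, then $1/\det D$ has summable coefficients by the Hewitt--Williamson theorem (used for the same purpose in \cite{BS}), and Theorem~\ref{thm Lq}(a) gives (c). Taking $q=2$ in (c) gives (a).

Assume (a). By Theorem~\ref{thm Lq}(b), $D$ satisfies (M). Put $a=\|\Gamma_1^{-1}\|^{-1}$. The mean of $n^{-it}$ over an interval of length $R$ has modulus at most $2/(R\log n)$. So we can fix $R$ such that
\[
\big\|\pint{D(\sigma+i\,\cdot)}_I-\Gamma_1\big\|\le a/2\qquad\text{whenever }\sigma>0\text{ and }|I|=R .
\]
Since $|n^{-it}-n^{-it'}|\le(2|t-t'|\log n)^{1/2}$, condition \eqref{eq log} also provides $C>0$ with
\[
\|D(\sigma+it)-D(\sigma+it')\|^2\le C|t-t'|\qquad(\sigma>0,\ t,t'\in\R).
\]
Fix $\sigma+it_0\in\C_0$ and a unit vector $e$. Let $w(t)=|D(\sigma+it)e|^2$ and $I=[t_0,t_0+R]$. The two estimates give $\pint{w}_I\ge a^2/4$ and $w(t)\le2w(t_0)+2C|t-t_0|$. By \eqref{eq scalar},
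\[
\frac{4Q(D)}{a^2}\ge\pint{1/w}_I\ge\frac1{2CR}\log\Big(1+\frac{CR}{w(t_0)}\Big).
\]
Thus $w(t_0)$ has a positive lower bound independent of $\sigma$, $t_0$ and $e$. The singular values of $D$ are therefore bounded below on $\C_0$, which proves (b).
\end{proof}

For the classical systems with one generator we obtain the following.

\begin{corollary}\label{cor sine}
Let $\varphi(x)=\sum a_n\sqrt2\sin(\pi nx)$ with $(a_n)\in\ell^2$, and let $D_\varphi(s)=\sum a_nn^{-s}$. The sequence $\varphi(x),\varphi(2x),\varphi(3x),\dots$ is a Schauder basis of $L^2(0,1)$ if and only if $a_1\ne0$, $D_\varphi$ extends holomorphically to $\C_0$, and
\[
\sup_{\sigma>0}\ \sup_I\ \frac1{|I|^2}\int_I|D_\varphi(\sigma+it)|^2\,dt\int_I|D_\varphi(\sigma+it)|^{-2}\,dt<\infty .
\]
Its basis constant is then $\sup_{\sigma>0}\|\Pi\|_{L^2(|D_\varphi(\sigma+i\cdot)|^2)}$. If $\sum|a_n|\sqrt{\log n}<\infty$, the sequence is a Schauder basis only when it is a Riesz basis.
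\end{corollary}

The polynomials of \cite{Mit} quoted in the introduction vanish at $s=0$, so none of them generates a Schauder basis. The claims in the next three examples are verified in Section~\ref{subsec proof examples}.

\begin{example}\label{ex conditional}
For $0<a<1/2$, the symbol $(1-2^{-s})^a\,\Id$ gives a Schauder basis of $L^2(\T^d)$ that is not a Riesz basis. This is a copy of Babenko's example \cite{Bab}. It satisfies $\sum_{n\ge2}\|\Gamma_n\|(\log n)^\gamma<\infty$ for every $\gamma<a$, so the exponent in \eqref{eq log} is sharp. An example involving all primes is $\zeta(1+s)^a\,\Id$, which gives a conditional basis for all sufficiently small $a>0$.
\end{example}

\begin{example}\label{ex triangular}
For $\gamma>1/2$ let
\[
\psi_1(t)=\sqrt2\cos(2\pi t),\qquad\psi_2(t)=\sqrt2\sin(2\pi t)+\sqrt2\sum_{k\ge1}k^{-\gamma}\cos(2\pi2^kt).
\]
Then $\det D\equiv1$. In $L^2(\T^d)$, with a radial enumeration, the system is a Riesz basis if $\gamma>1$ and is not a Schauder basis if $\gamma<1$. For $\gamma=1$ it is a conditional basis, with $K_2=\sqrt{1+\pi^2}$. So the matrix condition in (M) cannot be replaced by a condition on the determinant.
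\end{example}

\begin{example}\label{ex q}
There are generators, belonging to every $L^q$ with $q<\infty$, for which $\Rd$ is a Riesz basis of $L^2$ but is not equivalent to the trigonometric system in $L^q$ for any $q\ne2$.
\end{example}

\section{Proofs of the main results}\label{sec proofs}

We begin with a single ray, where the size of the matrices plays no role. Until Section~\ref{subsec proof schauder}, $D=\sum\Gamma_nn^{-s}$ is an $r\times r$ matrix with entries in $\cH_2$ and $\det\Gamma_1\ne0$. It has a formal inverse $D^{-1}=\sum\Delta_nn^{-s}$, and a Neumann series shows that $D^{-1}$ converges absolutely when $\Re s$ is large. For $y>0$ and $f\in\cH_2(\C^r)$ put
\[
S_yf=\sum_{n\le y}f_nn^{-s},\qquad P_yf=D\,S_y(D^{-1}f),\qquad K(D)=\sup_{y\ge1}\|P_y\|.
\]
Each $P_y$ is a bounded projection of $\cH_2(\C^r)$ onto the span of the series $n^{-s}De_j$ with $n\le y$.

\begin{proposition}\label{prop ray}
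$K(D)$ is finite if and only if $D$ satisfies {\rm(M)}. In that case
\[
K(D)=\sup_{\sigma>0}\|\Pi\|_{L^2(W_\sigma)},
\]
and $P_Nf\to f$ as $N\to\infty$ for every $f\in\cH_2(\C^r)$.
\end{proposition}

Call $D$ \emph{regular} if $D$ and $D^{-1}$ extend holomorphically to $\C_0$ and are bounded on $\C_\sigma$ for every $\sigma>0$. The first two lemmas show that each of the two conditions in the proposition forces regularity. The third will let us compare the conditions for regular $D$.

\begin{lemma}\label{lem continuation}
We have $K(D)=\sup_{\sigma>0}K(D_\sigma)$. If $K(D)<\infty$, then $D$ is regular.
\end{lemma}

\begin{proof}
The $r\times r$ block of $P_y$ that takes the coefficient of $k^{-s}$ to that of $n^{-s}$ is
\begin{equation}\label{eq blocks}
P_y(n,k)=\sum_{l\le y,\ k\mid l\mid n}\Gamma_{n/l}\,\Delta_{l/k}.
\end{equation}
This vanishes for $k>y$ and equals $\delta_{nk}\Id$ for $n\le y$. Hence the blocks of $H_y=P_y-S_y$ are given by \eqref{eq blocks} when $k\le y<n$ and are zero otherwise. In other words $H_y=(\Id-S_y)H_yS_y$, so that $\|P_y\|^2=1+\|H_y\|^2$ for $y\ge1$.

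Fix $\sigma>0$ and let $\Lambda_y$ be the contraction that multiplies the $n$-th coefficient by $\min\{n/y,y/n\}^\sigma$. Passing from $D$ to $D_\sigma$ multiplies \eqref{eq blocks} by $(k/n)^\sigma=(y/n)^\sigma(k/y)^\sigma$. It therefore replaces $H_y$ by $\Lambda_yH_y\Lambda_y$. Since $\Lambda_y\to\Id$ strongly as $\sigma\to0$, the first assertion follows.

Suppose now that $K(D)<\infty$, and consider the formal series $G=-D'D^{-1}=\sum G_nn^{-s}$. For $k\mid n$,
\[
\int_1^\infty H_y(n,k)\,\frac{dy}y=\sum_{k\mid l\mid n}\log(n/l)\,\Gamma_{n/l}\,\Delta_{l/k}=G_{n/k}.
\]
Consequently, for $\C^r$-valued Dirichlet polynomials $f$ and $g$,
\[
\pint{G_\sigma f,g}=\int_1^\infty\big\langle H_y\Lambda_yS_yf,\ \Lambda_y(\Id-S_y)g\big\rangle\,\frac{dy}y .
\]
Moreover,
\begin{align*}
\int_1^\infty\|\Lambda_yS_yf\|^2\,\frac{dy}y&=\sum_k|f_k|^2\int_k^\infty\Big(\frac ky\Big)^{2\sigma}\frac{dy}y=\frac{\|f\|^2}{2\sigma},\\
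\int_1^\infty\|\Lambda_y(\Id-S_y)g\|^2\,\frac{dy}y&=\sum_n|g_n|^2\int_1^n\Big(\frac yn\Big)^{2\sigma}\frac{dy}y\le\frac{\|g\|^2}{2\sigma}.
\end{align*}
The Cauchy--Schwarz inequality gives $|\pint{G_\sigma f,g}|\le K(D)\|f\|\|g\|/(2\sigma)$. So the entries of $G_\sigma$ lie in $\cM_2=\cH_\infty$. As $\sigma>0$ was arbitrary, $G$ is holomorphic on $\C_0$ and bounded on each $\C_\sigma$.

For large $\Re s$, the functions $D$ and $D^{-1}$ are bounded and solve the linear equations $Y'=-GY$ and $Z'=ZG$, respectively. Both solutions continue to the simply connected domain $\C_0$, where they remain inverse to each other. Gronwall's inequality on horizontal segments bounds them on each $\C_\sigma$.
\end{proof}

\begin{lemma}\label{lem M regular}
If $D$ satisfies {\rm(M)}, then $D$ is regular.
\end{lemma}

\begin{proof}
Write $Q=Q(D)$. The function $D^{-1}$ is meromorphic on $\C_0$. Its squared Hilbert--Schmidt norm is $\operatorname{tr}W_\sigma^{-1}$, which is locally integrable on every vertical line, so it has no poles. Choose $\sigma_1\ge3$ such that the series $D$ and $D^{-1}$ converge absolutely for $\Re s\ge\sigma_1-2$.

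Let $e$ be a unit vector, let $F(s)$ be either $D(s)e$ or $e^*D(s)^{-1}$, and put
\[
w_\sigma(t)=|F(\sigma+it)|^2=e^*W_\sigma(t)^{\pm1}e .
\]
On the line $\Re s=\sigma_1$ we have $|F|\ge c>0$, with $c$ independent of $e$. Given $0<\delta<1$, inequality \eqref{eq scalar} yields
\[
\int_{-R}^Rw_\sigma\le QR^2\int_{-1}^1w_\sigma\le C_\delta R^2\qquad(R\ge1,\ \delta\le\sigma\le\sigma_1).
\]
The sub-mean value inequality on discs of radius $\delta$ then shows that $F(s)=O(1+|s|)$ on $\C_{2\delta}$.

Fix $0<\sigma\le\sigma_1-1$ and $t_0\in\R$, and let $I_j=[t_0-2^j,t_0+2^j]$. By the growth bound just proved, Cauchy's formula over the line $\Re s=\sigma$ applies to $F(s)(1+s-it_0)^{-2}$ at the point $\sigma_1+it_0$. Combined with \eqref{eq scalar}, it gives
\[
c\le C\int_\R\frac{w_\sigma(t)^{1/2}\,dt}{(1+|t-t_0|)^3}
\le C'\sum_{j\ge0}2^{-5j/2}\Big(\int_{I_j}w_\sigma\Big)^{1/2}
\le C''Q^{1/2}\Big(\int_{I_0}w_\sigma\Big)^{1/2},
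\]
where $C,C',C''$ depend only on $\sigma_1$. Thus $\pint{W_\sigma^{\pm1}}_{I_0}\ge c'\,\Id$ for both signs, with $c'>0$ independent of $\sigma$ and $t_0$. By \eqref{eq A2}, both means are also at most $(Q/c')\,\Id$. It follows that
\[
\sup_{0<\sigma\le\sigma_1-1}\ \sup_{t_0\in\R}\ \int_{t_0-1}^{t_0+1}\|D(\sigma+it)^{\pm1}\|^2\,dt<\infty .
\]
A second use of the sub-mean value inequality gives $\|D(s)^{\pm1}\|^2=O(1+1/\Re s)$ on $\C_0$.
\end{proof}

In the next lemma, and again in Lemma~\ref{lem Mq}, we average over the following F\o lner sets. Given $L,M\ge2$, let
\begin{equation}\label{eq folner}
E=\{n\in\N:\ n\mid(L!)^M\},\qquad E'=\{n\in E:\ (L!)^2\mid n\}.
\end{equation}
If $n\in E'$ and $a,b\le L$, then $n/(ab)\in E$. For fixed $L$, counting divisors shows that $|E'|/|E|\to1$ as $M\to\infty$.

\begin{lemma}\label{lem transference}
Let $F=\sum F_nn^{-s}$ and $G=\sum G_nn^{-s}$ be $r\times r$ matrix series that converge uniformly on $\Re s\ge0$. Then
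\[
\sup_{y\ge1}\|FS_yG\|_{\cH_2(\C^r)}=\|F(i\,\cdot)\,\Pi\,G(i\,\cdot)\|_{L^2(\R,\C^r)} .
\]
\end{lemma}

\begin{proof}
Since $\cM_2=\cH_\infty$, both sides are continuous with respect to uniform convergence of $F$ and $G$ on $\Re s\ge0$. So we may assume $F_n=G_n=0$ for $n>L$. Multiplying $\widehat g$ by $n^{-it}$ translates $g$ by $\log n$. Hence the operator on the right is unitarily equivalent to
\[
Ug(u)=\sum_{a,b\le L}\one_{\{u\le\log a\}}\,F_aG_b\,g(u-\log(ab)),
\]
while the operator on the left is given by
\[
(FS_yGf)_n=\sum_{a,b\le L,\ ab\mid n}\one_{\{n\le ay\}}\,F_aG_b\,f_{n/(ab)} .
\]

Let $f$ be a Dirichlet polynomial. As $S_y$ depends only on $\lfloor y\rfloor$, we may take $y\notin\N$. Put $J_n=\log(n/y)+[0,\varepsilon]$ and $g=\sum f_n\one_{J_n}$. For small $\varepsilon$, the finitely many intervals involved are disjoint and do not contain $0$, and then $Ug=\sum(FS_yGf)_n\one_{J_n}$. This proves $\|FS_yG\|\le\|U\|$.

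Conversely, let $C=\sup_{y\ge1}\|FS_yG\|$, and note that $S_y=0$ for $y<1$. Given $g\in L^2(\R,\C^r)$ and $u\in\R$, take $f=\sum_{k\in E}g(u+\log k)k^{-s}$ and $y=e^{-u}$. For $n\in E'$, the two formulas above give $(FS_yGf)_n=Ug(u+\log n)$. Hence
\[
\sum_{n\in E'}|Ug(u+\log n)|^2\le C^2\sum_{k\in E}|g(u+\log k)|^2 .
\]
Integrating in $u$ we get $|E'|\,\|Ug\|^2\le C^2|E|\,\|g\|^2$, and we let $M\to\infty$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop ray}]
By Lemmas~\ref{lem continuation} and~\ref{lem M regular}, we may assume that $D$ is regular. By Bohr's theorem, $D_\sigma$ and $D_\sigma^{-1}$ then converge uniformly on $\Re s\ge0$ for every $\sigma>0$. Multiplication by $D(\sigma+i\,\cdot)$ is unitary from $L^2(W_\sigma)$ onto $L^2(\R,\C^r)$, so Lemma~\ref{lem transference} gives $K(D_\sigma)=\|\Pi\|_{L^2(W_\sigma)}$. The formula for $K(D)$ follows from Lemma~\ref{lem continuation}. By \eqref{eq TV}, $K(D)$ is finite exactly when $Q(D)$ is.

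Finally, let $K(D)<\infty$. The sequence $P_Nf-f$ is bounded and its first $N$ coefficients vanish, so it tends to zero weakly. The union of the ranges of the $P_N$ is thus a weakly dense subspace, hence a norm dense one. For $f$ in this subspace $P_Nf=f$ eventually, and uniform boundedness gives $P_Nf\to f$ for all $f$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm schauder} and Corollary~\ref{cor sine}}\label{subsec proof schauder}

We first identify the partial sums, for any exponent $1<q<\infty$ and generators in $L^q_0(\T)$. Suppose that
\[
f=c_0+\sum_{\alpha\succ0}\big(c_{\alpha,1}\psi_1(\alpha\cdot x)+c_{\alpha,2}\psi_2(\alpha\cdot x)\big)
\]
in $L^q(\T^d)$, and write $c_\alpha=(c_{\alpha,1},c_{\alpha,2})^T$. Fourier coefficients are continuous on $L^q$, so $c_0$ is the mean of $f$ and
\begin{equation}\label{eq coefficients}
\cF_\beta f=D\sum_{n\ge1}c_{n\beta}\,n^{-s}\qquad\text{for every }\beta .
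\end{equation}
Assume that $\Rd$ is a Schauder basis in a radial enumeration. The constant term $\Gamma_1c_\beta$ of \eqref{eq coefficients} must take every value in $\C^2$, so $\Gamma_1$ is invertible. Let $\Sigma$ be a partial sum projection that does not split a pair, and let $N_\beta$ be the number of multiples of $\beta$ that it includes. Then $\Sigma$ preserves the mean, and
\begin{equation}\label{eq partial sums}
\cF_\beta\Sigma f=D\,S_{N_\beta}(D^{-1}\cF_\beta f)\qquad\text{for every }\beta .
\end{equation}
As the enumeration advances, each $N_\beta$ increases through all positive integers.

\begin{proof}[Proof of Theorem~\ref{thm schauder}]
If the system is a basis, \eqref{eq partial sums} says that $\Sigma=1\oplus\bigoplus_\beta P_{N_\beta}$ on $\C\oplus\bigoplus_\beta\cH_2(\C^2)$. Hence $K(D)=K_2<\infty$. Proposition~\ref{prop ray} gives (M) and the formula for $K_2$, and \eqref{eq TV} gives the estimates.

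Conversely, assume (M). By Proposition~\ref{prop ray}, the operators $1\oplus\bigoplus_\beta P_{N_\beta}$ are uniformly bounded and tend strongly to the identity. So each $f\in L^2(\T^d)$ has an expansion that converges when its terms are grouped in pairs. The norm of the pair with index $\alpha$ tends to zero and is at least $|\Gamma_1c_\alpha|$. Thus $c_\alpha\to0$, and the series converges without the grouping. The coefficients are unique by \eqref{eq coefficients}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor sine}]
The unitary map $\sqrt2\sin(\pi nx)\mapsto n^{-s}$ from $L^2(0,1)$ onto $\cH_2$ sends $\varphi(nx)$ to $n^{-s}D_\varphi$. As above, if these functions form a basis, then $a_1\ne0$ and the partial sum projections are the $P_N$. If $a_1\neq0$ and $P_N\to\Id$ strongly, they form a basis. So the criterion and the value of the constant follow from Proposition~\ref{prop ray} with $r=1$.

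For the last assertion, note that $D_\varphi\Id$ satisfies (M) whenever $D_\varphi$ does. Theorems~\ref{thm schauder} and~\ref{thm relu}, applied to the pair with this symbol, give $\inf_{\C_0}|D_\varphi|>0$. Then $D_\varphi$ and $1/D_\varphi$ both belong to $\cM_2$, and the basis is a Riesz basis.
\end{proof}

\subsection{Proof of Theorem~\ref{thm Lq} and Proposition~\ref{prop triangle}}\label{subsec proof Lq}

Fix $1<q<\infty$ and $d\ge1$. Let $\mathcal A$ be the set of formal $2\times2$ matrix series $F$ for which some bounded operator $T_F$ on $L^q_0(\T^d)$ satisfies $\cF_\beta T_Ff=F\,\cF_\beta f$ for all $\beta$ and $f$. It is enough to check this identity on trigonometric polynomials. The set $\mathcal A$ is an algebra, and $T_{FG}=T_FT_G$. For a scalar series $\tau$ we write $T_\tau$ in place of $T_{\tau\Id}$. At the level of Fourier coefficients, $T_\tau=\sum\tau_nV_n$.

\begin{lemma}\label{lem Mq}
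We have $\tau\Id\in\mathcal A$ if and only if $\tau\in\cM_q$, and then $\|T_\tau\|=\|\tau\|_{\cM_q}$.
\end{lemma}

\begin{proof}
Suppose first that $\tau_n=0$ for $n>L$. Use the sets \eqref{eq folner} and put $R=(L!)^M$. For $x\in\T^d$, let $c_k=f((R/k)x)$ if $k\in E$ and $c_k=0$ otherwise. Then $(\tau*c)_n=(T_\tau f)((R/n)x)$ for $n\in E'$. Taking $\ell^q$ norms and integrating in $x$, we obtain
\[
|E'|\,\|T_\tau f\|_q^q\le\|\tau\|_{\cM_q}^q\,|E|\,\|f\|_q^q .
\]
Letting $M\to\infty$ gives $\|T_\tau\|\le\|\tau\|_{\cM_q}$.

Now let $\tau\in\cM_q$ be arbitrary. Replacing $\tau_n$ by $\chi(n)\tau_n$, with $\chi$ completely multiplicative and unimodular, does not change the norm in $\cM_q$. Average over independent random values $\chi(p)$, distributed according to the Fej\'er kernel of order $J$ for the first $J$ primes and uniformly for the others. This produces Dirichlet polynomials $\tau^{(J)}$ of norm at most $\|\tau\|_{\cM_q}$ that tend to $\tau$ coefficientwise. For each $f$, the functions $T_{\tau^{(J)}}f$ are bounded in $L^q$ and their Fourier coefficients converge. Their weak limit defines $T_\tau f$, and $\|T_\tau\|\le\|\tau\|_{\cM_q}$.

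For the converse we use a Rokhlin tower. Suppose that $T_\tau$ is bounded. It preserves the functions of $x_1$ alone, so we may take $d=1$. Let $c,c'$ be sequences supported in $[1,L]$. Let $h$ be a trigonometric polynomial of degree $\nu$, and put $u(t)=h(t)e^{2\pi iMt}$ with $M>(2L+1)\nu$. If $k\le L$ and $j\ne k$ are positive integers, the spectra of $V_ju$ and $V_ku$ are disjoint. Hence, for $m,k\le L$, the number $\pint{T_\tau V_mu,V_ku}$ is $\tau_{k/m}\|h\|_2^2$ if $m\mid k$, and is zero otherwise. H\"older's inequality gives
\begin{equation}\label{eq tower}
\Big|\sum_k(\tau*c)_k\overline{c'_k}\Big|\,\|h\|_2^2\le\|T_\tau\|\,\Big\|\sum_m|c_m|\,V_m|h|\Big\|_q\,\Big\|\sum_k|c'_k|\,V_k|h|\Big\|_{q'} .
\end{equation}
Choose an arc $I$ around an irrational point, so short that its images $I,2I,\dots,LI$ in $\T$ are disjoint. The sets $\{t:mt\in I\}$, $m\le L$, have measure $|I|$. They are disjoint, because $mt\in I$ and $kt\in I$ imply $mkt\in kI\cap mI$. Letting $h\to\one_I$ in $L^{\max\{q,q'\}}$ in \eqref{eq tower}, and dividing by $|I|$, we get
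\[
\Big|\sum_k(\tau*c)_k\overline{c'_k}\Big|\le\|T_\tau\|\,\|c\|_{\ell^q}\|c'\|_{\ell^{q'}} .
\]
Thus $\|\tau\|_{\cM_q}\le\|T_\tau\|$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm Lq}(a)]
The reflection $V_{-1}$ is $T_F$ for $F=\operatorname{diag}(1,-1)$. The matrix $\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$ corresponds to the Fourier multiplier equal to $-i$ for $\alpha\succ0$ and to $i$ for $\alpha\prec0$. This multiplier is the sum over $j\le d$ of the conjugate function operator in $x_j$ composed with averaging in $x_1,\dots,x_{j-1}$, so it is bounded by the theorem of M.~Riesz. These two matrices generate all constant matrices, which therefore lie in $\mathcal A$. Multiplying by matrix units, we see that $F\in\mathcal A$ if and only if $\tau\Id\in\mathcal A$ for each entry $\tau$ of $F$. By Lemma~\ref{lem Mq}, $\mathcal A$ is the algebra of $2\times2$ matrices over $\cM_q$.

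The map $T$ is bounded exactly when $D\in\mathcal A$, and then $T=1\oplus T_D$ on $\C\oplus L^q_0$. If $D$ is invertible in $\mathcal A$, then $T_D$ is invertible. Conversely, if $T_D$ is invertible, its surjectivity forces $\det\Gamma_1\ne0$, and $\cF_\beta T_D^{-1}f=D^{-1}\cF_\beta f$ shows that $D^{-1}\in\mathcal A$. Finally, a matrix over the commutative algebra $\cM_q$ is invertible if and only if its determinant is.
\end{proof}

To pass from $L^q$ to $L^2$ we use a Gaussian argument of Marcinkiewicz--Zygmund type. The point is that dilations by integers of almost the same size can be almost independent.

\begin{lemma}\label{lem gaussian}
Let $1\le q<\infty$, $f\in L^\infty(\T)$, $g\in L^q(\T)$ and $C,\eta>0$. Suppose that
\[
\Big\|\sum_{j=1}^k\varepsilon_jV_{m_j}g\Big\|_q\le C\,\Big\|\sum_{j=1}^k\varepsilon_jV_{m_j}f\Big\|_q
\]
for all $k$, all unimodular $\varepsilon_j$ and all positive integers $m_1<\dots<m_k<(1+\eta)m_1$. Then $\|g\|_2\le C\|f\|_2$.
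\end{lemma}

\begin{proof}
Fix $k$ and take $m_j=M^{k+1}+M^j$, which is allowed for large $M$. For each $l\in\Z^k\setminus\{0\}$, the sum $\sum l_jm_j$ is a nonzero polynomial in $M$. So the distribution of $(m_1t,\dots,m_kt)$ tends weakly to Haar measure on $\T^k$ as $M\to\infty$. It follows that
\[
\Big\|\sum_j\varepsilon_jV_{m_j}h\Big\|_{L^q(\T)}\longrightarrow\Big\|\sum_j\varepsilon_jh(t_j)\Big\|_{L^q(\T^k)}
\]
for continuous $h$. The same holds for all $h\in L^q$, since both sides are $k$-Lipschitz in $h$.

Now let all $\varepsilon_j$ and $t_j$ be independent and uniformly distributed, and put $Z_k(h)=k^{-1/2}\sum_{j\le k}\varepsilon_jh(t_j)$. Averaging the limiting inequality over the $\varepsilon_j$ gives $\|Z_k(g)\|_q\le C\|Z_k(f)\|_q$. Let $g_R=g\one_{\{|g|\le R\}}$. For fixed $t_j$, integrating out those $\varepsilon_j$ with $|g(t_j)|>R$ turns $Z_k(g)$ into $Z_k(g_R)$. By Jensen's inequality, $\|Z_k(g_R)\|_q\le\|Z_k(g)\|_q$.

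For bounded $h$, the summands of $Z_k(h)$ are independent, identically distributed and rotation invariant, and each moment of $Z_k(h)$ is bounded in $k$ by Khintchine's inequality. The central limit theorem gives $\|Z_k(h)\|_q\to\gamma_q\|h\|_2$, where $\gamma_q$ is the $L^q$ norm of a standard complex Gaussian variable. Hence $\|g_R\|_2\le C\|f\|_2$, and we let $R\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm Lq}(b)]
We saw in Section~\ref{subsec proof schauder} that $\Gamma_1$ is invertible. Apply \eqref{eq partial sums} to functions of $x_1$ alone. For each $N\in\N$ we obtain an operator $\Sigma_N$ on $L^q_0(\T)$, of norm at most $K_q$, with $\cF\Sigma_Nf=DS_N(D^{-1}\cF f)$. Since $\cF V_mf=m^{-s}\cF f$, we have
\[
\Sigma_{N'}V_m=V_m\Sigma_N\qquad\text{whenever }N\le N'/m<N+1 .
\]
If $m_1<\dots<m_k<(1+1/N)m_1$, the single value $N'=Nm_k$ serves for all the $m_j$. So Lemma~\ref{lem gaussian} applies to every trigonometric polynomial $f$ with mean zero, with $g=\Sigma_Nf$, $C=K_q$ and $\eta=1/N$. It gives
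\[
\|\Sigma_Nf\|_2\le K_q\|f\|_2 .
\]
If $\cF f=\Gamma_1e_j$, then $\Sigma_1f=\psi_j$, so $\psi_j\in L^2$. The inequality now says that $K(D)\le K_q$, and Proposition~\ref{prop ray} and Theorem~\ref{thm schauder} complete the proof.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop triangle}]
Let $\mu=4\sqrt6/\pi^2$ and, for odd $n\in\N$, let $n^*=(-1)^{(n-1)/2}n$. The Fourier series of the triangle waves can be written as
\[
\sqrt3\,\mathcal C(t)=\mu\sum_{n\text{ odd}}\frac{\sqrt2\cos(2\pi n^*t)}{n^2},\qquad
\sqrt3\,\mathcal S(t)=\mu\sum_{n\text{ odd}}\frac{\sqrt2\sin(2\pi n^*t)}{n^2}.
\]
Since $(mn)^*=m^*n^*$, on $L^q_0(\T^d)$ we have
\[
T=\mu\sum_{n\text{ odd}}n^{-2}V_{n^*},\qquad T^{-1}=\mu^{-1}\prod_{p>2}\big(\Id-p^{-2}V_{p^*}\big),
\]
the product being over primes. Estimating by the triangle inequality, as in \cite{KLSV,BS}, we get $\|T\|\le\mu\pi^2/8=\sqrt{3/2}$ and $\|T^{-1}\|\le12/(\mu\pi^2)=\sqrt{3/2}$. Both operators preserve the functions of $x_1$ and commute with dilations. By Lemma~\ref{lem gaussian} with $g=T^{\pm1}f$, their norms on $L^q_0(\T^d)$ are at least their norms on $L^2_0(\T)$. The latter equal $\sqrt{3/2}$, because the Riesz bounds $2/3$ and $3/2$ are optimal \cite{ACFS}.
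\end{proof}

\subsection{Verification of the examples}\label{subsec proof examples}

\emph{Example~\ref{ex conditional}.} Uniformly in $\sigma>0$, the weight $|1-2^{-\sigma-it}|^{2a}$ is comparable to
\[
(1-2^{-\sigma})^{2a}+\operatorname{dist}\big(t,\tfrac{2\pi}{\log2}\Z\big)^{2a}.
\]
The second term is an $A_2$ weight because $2a<1$, and $[w_1+w_2]_{A_2}\le[w_1]_{A_2}+[w_2]_{A_2}$ for scalar weights. So (M) holds, while the symbol tends to zero as $s\to0$. The coefficient of $2^{-ks}$ is $O(k^{-1-a})$, which gives the summability claim.

The function $\log\zeta(1+s)$ belongs to $\mathrm{BMOA}(\C_0)$ \cite[Section~3.2]{KQSS}, so its real part is in $\mathrm{BMO}$ uniformly on vertical lines. By the John--Nirenberg inequality, the weights $|\zeta(1+\sigma+it)|^{2a}$ are uniformly in $A_2$ when $a$ is small. For $0<a\le1$ the coefficients of $\zeta(1+s)^a$ lie between $0$ and $1/n$, so this series belongs to $\cH_2$. It is unbounded near $s=0$, so the basis is not a Riesz basis. A basis of a Hilbert space whose norms are bounded above and below is unconditional only if it is a Riesz basis, so this one is conditional.

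\medskip
\emph{Example~\ref{ex triangular}.} The symbol is $\left(\begin{smallmatrix}1&b\\0&1\end{smallmatrix}\right)$ with $b(s)=\sum_{k\ge1}k^{-\gamma}2^{-ks}$, and $b$ is bounded on $\C_0$ if and only if $\gamma>1$. The only nonzero entry of $P_y-S_y$ is $bS_y-S_yb=(\Id-S_y)bS_y$. This operator splits orthogonally over the chains $\{2^lm\}_{l\ge0}$ with $m$ odd. If $2^Lm\le y<2^{L+1}m$, its matrix entry from $2^{L-j}m$ to $2^{L+1+i}m$ is $(i+j+1)^{-\gamma}$, for $i\ge0$ and $0\le j\le L$. Therefore
\[
K(D)^2=1+\big\|\big((i+j+1)^{-\gamma}\big)_{i,j\ge0}\big\|^2 .
\]
For $\gamma=1$ this is the Hilbert matrix, whose norm is $\pi$. For $\gamma<1$ its leading $L\times L$ corner has norm at least $L(2L)^{-\gamma}$, so $K(D)=\infty$.

\medskip
\emph{Example~\ref{ex q}.} Let $R_k$ be the Rudin--Shapiro polynomial of degree $2^k-1$. Its coefficients are $\pm1$, and $|R_k|\le2^{(k+1)/2}$ on the unit disc. The function $g(z)=\sum_{k\ge1}k^{-2}2^{-k/2}z^{2^k}R_k(z)$ satisfies $|g|\le\sqrt2\,\pi^2/6<3$, and its coefficients lie in no $\ell^p$ with $p<2$. Take $D=(3+g(2^{-s}))\,\Id$. The generators are lacunary series with square summable coefficients, so they belong to every $L^q$ with $q<\infty$. The symbol is invertible over $\cH_\infty$. For $q\ne2$ its diagonal entry is not in $\cM_q$, since by Remark~\ref{rem duality} the elements of $\cM_q$ have coefficients in $\ell^{\min\{q,q'\}}$.

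\begin{remark}
Two questions are not answered here. For $q\ne2$ and generators that do not satisfy \eqref{eq log}, Theorem~\ref{thm Lq} describes the bases equivalent to the trigonometric system, but gives only a necessary condition for the other Schauder bases of $L^q$. Also, we have not considered whether a system that fails (M) can become a basis in an enumeration that is not radial.
\end{remark}

\begin{thebibliography}{99}\small

\bibitem{AOS} A.~Aleman, J.-F.~Olsen and E.~Saksman. Fourier multipliers for Hardy spaces of Dirichlet series. arXiv:1210.4292.

\bibitem{ACFS} J.~Antezana, D.~Carando, T.~Fern\'andez Vidal and M.~Scotti. Dilation systems with two generators and the optimal Riesz bounds of a basis of ReLU networks. arXiv:2610.41154.

\bibitem{AT} S.~V.~Astashkin and P.~A.~Terekhin. Sequences of dilations and translations equivalent to the Haar system in $L^p$-spaces. arXiv:2005.04648.

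\bibitem{Bab} K.~I.~Babenko. On conjugate functions. \emph{Dokl. Akad. Nauk SSSR}, 62:157--160, 1948.

\bibitem{BS} J.~Billner and C.~Schneider. Schauder and Riesz bases for higher-dimensional Lebesgue spaces inspired by ReLU neural networks. arXiv:2610.14266.

\bibitem{CW} R.~R.~Coifman and G.~Weiss. \emph{Transference Methods in Analysis}. CBMS Regional Conference Series in Mathematics 31, Amer. Math. Soc., 1977.

\bibitem{DDFHP} I.~Daubechies, R.~DeVore, S.~Foucart, B.~Hanin and G.~Petrova. Nonlinear approximation and (deep) ReLU networks. \emph{Constr. Approx.}, 55:127--172, 2022.

\bibitem{HLS} H.~Hedenmalm, P.~Lindqvist and K.~Seip. A Hilbert space of Dirichlet series and systems of dilated functions in $L^2(0,1)$. \emph{Duke Math. J.}, 86:1--37, 1997.

\bibitem{HS} H.~Helson and G.~Szeg\H o. A problem in prediction theory. \emph{Ann. Mat. Pura Appl.}, 51:107--138, 1960.

\bibitem{HW} E.~Hewitt and J.~H.~Williamson. Note on absolutely convergent Dirichlet series. \emph{Proc. Amer. Math. Soc.}, 8:863--868, 1957.

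\bibitem{HMW} R.~Hunt, B.~Muckenhoupt and R.~Wheeden. Weighted norm inequalities for the conjugate function and Hilbert transform. \emph{Trans. Amer. Math. Soc.}, 176:227--251, 1973.

\bibitem{KQSS} S.~Konyagin, H.~Queff\'elec, E.~Saksman and K.~Seip. Riesz projection and bounded mean oscillation for Dirichlet series. arXiv:2005.11951.

\bibitem{KLSV} V.~Kulbatov, J.~Lang, C.~Schneider and J.~Vyb\'\i ral. Bases of Lebesgue spaces formed by neural networks. arXiv:2511.23179.

\bibitem{Mit} B.~S.~Mityagin. Systems of dilated functions: completeness, minimality, basisness. \emph{Funct. Anal. Appl.}, 51:236--239, 2017. arXiv:1612.06791.

\bibitem{NPTV} F.~Nazarov, S.~Petermichl, S.~Treil and A.~Volberg. Convex body domination and weighted estimates with matrix weights. \emph{Adv. Math.}, 318:279--306, 2017.

\bibitem{NS} M.~Nielsen and H.~\v Siki\'c. Schauder bases of integer translates. \emph{Appl. Comput. Harmon. Anal.}, 23:259--262, 2007.

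\bibitem{Nik} N.~Nikolski. Dilated function systems: history, status report, and completeness via free polynomials. arXiv:2612.00373.

\bibitem{SV} C.~Schneider and J.~Vyb\'\i ral. A multivariate Riesz basis of ReLU neural networks. \emph{Appl. Comput. Harmon. Anal.}, 68:101605, 2024.

\bibitem{TV} S.~Treil and A.~Volberg. Wavelets and the angle between past and future. \emph{J. Funct. Anal.}, 143:269--308, 1997.

\end{thebibliography}

\end{document}
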